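\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathcal{B}}

\title[LPM quotients by exchange]{Quotients of lattice path matroids by basis exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetti and Knauer showed that one lattice path matroid (LPM) is a quotient of another exactly when their bounding paths are nested and the greedy pairing of the removed steps is good. We give a short, self-contained proof of this theorem. It checks the exchange property of quotients directly on two lattice paths, and it handles all rank differences at once, without induction.
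\end{abstract}

\maketitle

\section{Introduction}

Quotients, or strong maps, play the role of linear maps in matroid theory, see~\cite{Hig68,Bry86,Oxl11}. Each of their standard definitions quantifies over all bases, flats or circuits. So for matroids that have a compact description, one would like a criterion that uses this description only.

The \emph{lattice path matroids} (LPMs) of Bonin, de Mier, and Noy~\cite{BdMN03} are such a class. An LPM $M[U,L]$ is given by an upper path $U$ and a lower path $L$, and its bases are the paths between the two, each recorded by the positions of its North steps. This paper concerns the question:
\begin{quote}
Which conditions on $U,L,U',L'$ make $M[U',L']$ a quotient of $M[U,L]$?
\end{quote}

A family of such quotients was found by de Mier~\cite{dM07}, and the complete answer is due to Benedetti and Knauer~\cite[Theorem 19]{BK24}. The paths $U'$ and $L'$ must arise from $U$ and $L$ by turning North steps into East steps, and for each $r$, the $r$th step turned in $L$ must lie weakly South-East of the $r$th step turned in $U$. This criterion underlies the study of the quotient poset of LPMs~\cite{BK24,BDKL25}. Chen, Fei, Gao, Sun, and Zhang~\cite{CFG26} gave a second criterion, in terms of Grassmann necklaces, by adapting an argument of~\cite{BK24} that goes through the first. For positroids of consecutive ranks, nonnegatively representable quotients are described in~\cite{BEW22,RY26}. We know of no proof of the Benedetti--Knauer theorem other than the original one.

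That proof obtains sufficiency in stages. It describes the fundamental circuits of an LPM, settles rank difference one by a case analysis of how these circuits change when a step is removed from a basis, shows that good pairs survive the removal of other good pairs, and concludes by induction. We replace all of this by one argument (Proposition~\ref{prop:sufficient}). Given a basis of each matroid and a step to be exchanged, we follow both paths backwards and forwards from that step until one of them meets a boundary that blocks the exchange. There are two ways of being blocked on each side. The four combinations match the four conditions of the criterion, and in each case the matching condition supplies a partner for the exchange. Necessity (Lemma~\ref{lem:necessary}) takes a few more lines, and together they give the full statement (Theorem~\ref{thm:main}).

Several ingredients come from earlier work. The exchange description of quotients is known, see~\cite{BEZ21} and~\cite[Definition 1.1]{BLS26}. Symmetric exchanges within a single lattice path matroid or polymatroid are studied in~\cite{Sch11,Lu17}. Following \emph{one} path to its nearest contacts with the boundary is how~\cite[Lemma 10]{BK24} finds fundamental circuits; the new step is to do this in both diagrams simultaneously and count. The test basis and the use of duality in Lemma~\ref{lem:necessary} are taken from~\cite[Lemmas 14 and 15]{BK24}. No result of these papers is assumed below.

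\section{Preliminaries}

\subsection{Matroids and paths}

All matroids have ground set $[n]=\{1,\dots,n\}$, and $\cB,\cB'$ denote the sets of bases of $M,M'$. We write $\overline X=[n]\setminus X$ and $(s,t]=\{s+1,\dots,t\}$, and use $+$ and $-$ for adding and removing an element. The bases of the dual $M^*$ are the complements of the bases of $M$. We use the \emph{symmetric exchange} theorem~\cite{Bru69}: if $X,Y$ are bases of a matroid and $p\in Y\setminus X$, then $X+p-q$ and $Y-p+q$ are both bases for some $q\in X\setminus Y$.

A set $X\subseteq[n]$ is identified with the path from the origin whose $x$th step goes North if $x\in X$ and East otherwise. For $0\le x\le n$ put
\[
X(x)=|X\cap\{1,\dots,x\}|.
\]
After $x$ steps the path is at the point $(\overline X(x),X(x))$, and both coordinates are nondecreasing in $x$. For $k$-sets $X=\{x_1<\dots<x_k\}$ and $Y=\{y_1<\dots<y_k\}$, the \emph{Gale order} $X\le_G Y$ means that $x_i\le y_i$ for all $i$. Equivalently, $X(x)\ge Y(x)$ for all $x$.

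\subsection{Quotients and exchanges}

For a basis $B$ of a matroid and $p\notin B$, let $B_p$ be the set of those $q\in B$ for which $B+p-q$ is a basis of the same matroid. We start from the definition used in~\cite{BK24}.

\begin{definition}[{\cite[Proposition 7.4.7]{Bry86}}]\label{def:quotient}
The matroid $M'$ is a \emph{quotient} of $M$, written $M'\le_Q M$, if for each $B\in\cB$ and $p\notin B$ some $X\in\cB'$ satisfies $X\subseteq B$ and $X_p\subseteq B_p$.
\end{definition}

The following reformulation is a known fact about arbitrary matroids. We include its proof for completeness.

\begin{lemma}\label{lem:exchange}
We have $M'\le_Q M$ if and only if the following holds.
\begin{itemize}
\item[(Ex)] For all $B\in\cB$, $B'\in\cB'$ and $p\in B'\setminus B$ there is $q\in B\setminus B'$ with $B+p-q\in\cB$ and $B'-p+q\in\cB'$.
\end{itemize}
\end{lemma}

\begin{proof}
``$\Rightarrow$'': Take $X$ as in Definition~\ref{def:quotient}. Symmetric exchange in $M'$ gives $q\in X\setminus B'$ with $B'-p+q\in\cB'$ and $q\in X_p\subseteq B_p$.

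``$\Leftarrow$'': Let $B\in\cB$ and $p\notin B$. By (Ex), a basis of $M'$ that meets $B$ in as many elements as possible lies inside $B$. Among the bases of $M'$ inside $B$, choose $X$ with $|X\cap B_p|$ maximal. For $x\in X_p$, apply (Ex) to $B$, $X+p-x$ and $p$. This gives $q\in B_p\setminus(X-x)$ with $X-x+q\in\cB'$, so maximality forces $x\in B_p$.
\end{proof}

Complementing all bases turns (Ex) for $(M',M)$ into (Ex) for $(M^*,M'^*)$. Hence $M'\le_Q M$ if and only if $M^*\le_Q M'^*$. Also, if $M'\le_Q M$, then every basis $B$ of $M$ contains a basis of $M'$. This is part of Definition~\ref{def:quotient} unless $B=[n]$, where it is trivial.

\section{Quotients of LPMs}

\begin{definition}
Let $U=\{u_1<\dots<u_k\}$ and $L=\{\ell_1<\dots<\ell_k\}$ be subsets of $[n]$ with $U\le_G L$. The bases of the LPM $M[U,L]$ are the $k$-sets $B$ with $U\le_G B\le_G L$, that is, the sets with
\[
L(x)\le B(x)\le U(x)\qquad\text{for all }0\le x\le n.
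\]
\end{definition}

Taking complements shows that $M[U,L]^*=M[\overline L,\overline U]$. From now on $M=M[U,L]$ and $M'=M[U',L']$ are LPMs on $[n]$. When $U'\subseteq U$ and $L'\subseteq L$, we write
\[
A=U\setminus U'=\{a_1<\dots<a_z\},\qquad C=L\setminus L'=\{c_1<\dots<c_z\},
\]
and define indices $i_r,j_r$ by $a_r=u_{i_r}$ and $c_r=\ell_{j_r}$.

\begin{definition}[{\cite[Definitions 11 and 16]{BK24}}]
A pair $(\ell_j,u_i)$ is \emph{good} in $M[U,L]$ if $j\le i$ and $u_i-\ell_j\le i-j$. The \emph{greedy pairing} of $(C,A)$ is the sequence $(c_1,a_1),\dots,(c_z,a_z)$. It is \emph{good} if, for each $r\in[z]$, the pair $(c_r,a_r)$ is good in the LPM obtained by removing $a_1,\dots,a_{r-1}$ from $U$ and $c_1,\dots,c_{r-1}$ from $L$.\footnote{The arXiv version of~\cite{BK24} prints the range as $1\le r\le z-1$, but its proofs use all $z$ pairs. The last pair is needed: $M[135,578]$ is not a quotient of $M[1357,3578]$, since its basis $456$ is dependent in the latter.}
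\end{definition}

These intermediate LPMs exist, because $j\le i$ implies $U-u_i\le_G L-\ell_j$. Removing the earlier pairs lowers both $i_r$ and $j_r$ by $r-1$, which has no effect on goodness. So the greedy pairing is good exactly when $j_r\le i_r$ and $a_r-i_r\le c_r-j_r$ for all $r$. Since
\[
U'(a_r)=i_r-r,\qquad L'(c_r)=j_r-r,\qquad \overline U(a_r)=a_r-i_r,\qquad \overline L(c_r)=c_r-j_r,
\]
we can restate this as follows.

\begin{observation}\label{obs:good}
The greedy pairing is good if and only if, for all $r\in[z]$,
\begin{align}
L'(c_r)&\le U'(a_r),\tag{G1}\label{G1}\\
\overline U(a_r)&\le \overline L(c_r).\tag{G2}\label{G2}
\end{align}
Passing from $(M',M)$ to $(M^*,M'^*)$ replaces $U',U,L',L$ by $\overline L,\overline{L'},\overline U,\overline{U'}$. It therefore swaps the two inclusions $U'\subseteq U$ and $L'\subseteq L$, the sets $A$ and $C$, and the conditions \eqref{G1} and \eqref{G2}.
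\end{observation}

We come to the main step, which is illustrated in Figure~\ref{fig:window}.

\begin{proposition}\label{prop:sufficient}
If $U'\subseteq U$, $L'\subseteq L$ and \eqref{G1}, \eqref{G2} hold for all $r$, then \textup{(Ex)} holds.
\end{proposition}

\begin{proof}
Let $B\in\cB$, $B'\in\cB'$ and $p\in B'\setminus B$. Define
\begin{align*}
s&=\max\{x<p : B(x)=L(x)\text{ or }B'(x)=U'(x)\},\\
t&=\min\{x\ge p : B(x)=U(x)\text{ or }B'(x)=L'(x)\}.
\end{align*}
The first set contains $0$ and the second contains $n$.

Every $q\in B\setminus B'$ in $(s,t]$ satisfies (Ex). Indeed, if $q>p$, the exchange raises $B(x)$ and lowers $B'(x)$ by one for $p\le x<q$, and changes no other value. By the choice of $t$, neither path leaves its diagram. If $q<p$, it lowers $B(x)$ and raises $B'(x)$ by one for $q\le x<p$, which is allowed by the choice of $s$.

To find such a $q$, put $\delta(x)=B(x)-B'(x)$. This function drops at $p\in(s,t]$ and rises only at elements of $B\setminus B'$. So it suffices to show that $\delta(s)\le\delta(t)$. As $A(x)=U(x)-U'(x)$ and $C(x)=L(x)-L'(x)$, the bounds on $B$ and $B'$ give
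\begin{align*}
B'(s)=U'(s)&\ \Rightarrow\ \delta(s)\le A(s), & B(t)=U(t)&\ \Rightarrow\ A(t)\le\delta(t),\\
B(s)=L(s)&\ \Rightarrow\ \delta(s)\le C(s), & B'(t)=L'(t)&\ \Rightarrow\ C(t)\le\delta(t).
\end{align*}
At least one hypothesis in each column holds. If these lie in the same row we are done, since $A(s)\le A(t)$ and $C(s)\le C(t)$. Two cases remain.

\emph{Case 1:} $B'(s)=U'(s)$ and $B'(t)=L'(t)$. We need $A(s)\le C(t)$. Otherwise $r=A(s)$ satisfies $a_r\le s$ and $t<c_r$. Since $p\in B'$, we get
\[
U'(a_r)\le U'(s)=B'(s)<B'(t)=L'(t)\le L'(c_r),
\]
contrary to \eqref{G1}.

\emph{Case 2:} $B(s)=L(s)$ and $B(t)=U(t)$. We need $C(s)\le A(t)$. Otherwise $r=C(s)$ satisfies $c_r\le s$ and $t<a_r$. Since $p\notin B$, we get
\[
\overline L(c_r)\le\overline L(s)=\overline B(s)<\overline B(t)=\overline U(t)\le\overline U(a_r),
\]
contrary to \eqref{G2}.
\end{proof}

\begin{example}\label{ex:window}
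Let $M=M[1246,3568]$ and $M'=M[14,58]$, whose greedy pairing $(3,2),(6,6)$ is good. For $B=2357$, $B'=48$ and $p=4$ we find $s=1$ and $t=5$. Each of $q=2,3,5$ gives a valid exchange. The remaining element $7$ of $B\setminus B'$ lies outside $(s,t]$, and $B+4-7=2345$ is not a basis of $M$.
\end{example}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=.8]
\begin{scope}
\filldraw[fill=gray!15] (0,0)--(0,2)--(1,2)--(1,3)--(2,3)--(2,4)--(4,4)--(4,3)--(3,3)--(3,1)--(2,1)--(2,0)--cycle;
\draw[very thick,dashed] (0,0)--(1,0) (2,3)--(3,3)--(3,4)--(4,4);
\draw[line width=2pt] (1,0)--(1,2)--(2,2)--(2,3);
\fill (1,0) circle (3.5pt) node[below=2pt] {$s$};
\fill (2,3) circle (3.5pt) node[above left] {$t$};
\node[below] at (1.5,2) {$p$};
\node at (-.4,1.5) {$U$};
\node at (3.4,1.5) {$L$};
\end{scope}
\begin{scope}[xshift=6.5cm,yshift=1cm]
\filldraw[fill=gray!15] (0,0)--(0,1)--(2,1)--(2,2)--(6,2)--(6,1)--(4,1)--(4,0)--cycle;
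\draw[very thick,dashed] (0,0)--(1,0) (4,1)--(6,1)--(6,2);
\draw[line width=2pt] (1,0)--(3,0)--(3,1)--(4,1);
\fill (1,0) circle (3.5pt) node[below=2pt] {$s$};
\fill (4,1) circle (3.5pt) node[above=2pt] {$t$};
\node[left] at (3,.5) {$p$};
\node at (1.3,1.5) {$U'$};
\node at (4.7,.4) {$L'$};
\end{scope}
\end{tikzpicture}
\caption{The bases $B$ (left) and $B'$ (right) of Example~\ref{ex:window}. The steps in $(s,t]$ are solid and the others are dashed.}\label{fig:window}
\end{figure}

\begin{lemma}\label{lem:necessary}
If $M'\le_Q M$, then $U'\subseteq U$, $L'\subseteq L$ and \eqref{G1}, \eqref{G2} hold for all $r$.
\end{lemma}

\begin{proof}
Suppose $p\in U'\setminus U$. By (Ex) there is $q\ne p$ with $U+p-q\in\cB$ and $U'-p+q\in\cB'$. But the first path rises above $U$ if $p<q$, and the second rises above $U'$ if $q<p$. Hence $U'\subseteq U$, and $L'\subseteq L$ follows by duality.

Now fix $r$ and let $i=i_r$. The basis $\{u_1,\dots,u_i,\ell_{i+1},\dots,\ell_k\}$ of $M$ avoids $(u_i,\ell_i]$ and contains some $B'\in\cB'$. Thus
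\[
L'(\ell_i)\le B'(\ell_i)=B'(u_i)\le U'(u_i)=i-r.
\]
So at least $r$ of $\ell_1,\dots,\ell_i$ lie in $C$. This says $j_r\le i_r$, which is \eqref{G1}, and \eqref{G2} follows by duality.
\end{proof}

\begin{theorem}[Benedetti--Knauer]\label{thm:main}
For LPMs on $[n]$, the relation $M[U',L']\le_Q M[U,L]$ holds if and only if $U'\subseteq U$, $L'\subseteq L$, and $(L\setminus L',U\setminus U')$ has a good greedy pairing.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:good}, ``$\Rightarrow$'' is Lemma~\ref{lem:necessary}, and ``$\Leftarrow$'' is Proposition~\ref{prop:sufficient} combined with Lemma~\ref{lem:exchange}.
\end{proof}

\section{Further remarks}

\subsection{Symmetric exchange}
The one outside result used above is the symmetric exchange theorem, which Lemma~\ref{lem:exchange} applies to $M'$. For LPMs even this can be avoided. The proof of Proposition~\ref{prop:sufficient} uses only the inequalities defining the bases, and its case $M'=M$ is precisely symmetric exchange for an LPM.

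\subsection{Containment of bases}
Once $U'\subseteq U$ and $L'\subseteq L$ are known, the proof of \eqref{G1} in Lemma~\ref{lem:necessary} needs only that every basis of $M$ contains a basis of $M'$. Dually, \eqref{G2} needs only that every basis of $M'$ lies in a basis of $M$. So for LPMs with nested bounding paths, these two properties are together equivalent to $M'\le_Q M$. Nestedness cannot be dropped: $M'=M[2,4]$ and $M=M[13,34]$ on $[4]$ have both properties, but $U'\not\subseteq U$.

\end{document}
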